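\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ul}{{\mathcal L}}
\newcommand{\uf}{{\mathcal F}}
\newcommand{\conf}{{\mathcal C}}

\begin{document}

\title{Rigidity of Periodic Frameworks is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 52C25; Secondary 03D35, 14P10}

\begin{abstract}
We show that no algorithm decides whether a periodic bar and joint framework with rational coordinates is rigid, or whether it has a flex which is periodic for some sublattice. This holds in every dimension $d\ge2$, even with only one direction of periodicity. With two or more directions, rigidity is $\Pi^1_1$-complete, so it lies outside the arithmetical hierarchy. We also find periodic frameworks which flex but have no $C^1$ flex. All of this comes from a universality theorem, proved by putting a functional linkage in each cell of the framework.
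\end{abstract}

\maketitle

\section{Periodic Frameworks}

A periodic framework is a crystal made of rods, in which one finite arrangement of bars and joints is repeated along a lattice. The first thing one wants to know about it is whether it can move.

For a finite framework this is a question about a real algebraic set \cite{AR}, so an algorithm can answer it. Its exact complexity was found in \cite{A+}. There is also an algorithm for a periodic framework whose motions must repeat over a prescribed cell, which is the setting of Borcea and Streinu \cite{BS}. But a crystal may have motions which repeat only over a larger cell, or never repeat. Such motions are studied in \cite{OP2}, \cite{CSS} and \cite{MT}. In particular, Malestein and Theran \cite{MT} gave an algorithm which tests all larger cells at once for \emph{infinitesimal} motions. Their test gives a sufficient condition for the absence of actual periodic motions, but not a necessary one. To our knowledge it has remained open whether the existence of actual motions, periodic or not, can be decided. We will show that it cannot.

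Here are the definitions. A \emph{framework} in $\R^d$ is a connected graph whose vertices, the \emph{joints}, are distinct points of $\R^d$. Its edges are called \emph{bars}, and as usual they may cross. It is \emph{$k$-periodic} if it is invariant under a lattice $\Gamma$ of translations of rank $k$, with finitely many orbits of joints and bars. It is \emph{rational} if $\Gamma$ and the joints lie in $\Q^d$. A rational periodic framework is given by finitely many integers, and these are the input of our decision problems.

A \emph{realization} is a map $\varphi$ from the joints to $\R^d$ which preserves the length of every bar. A \emph{motion} is a family of realizations $\varphi_s$, $0\le s\le1$, so that $\varphi_0$ is the inclusion and $\varphi_s(v)$ is continuous in $s$ for each joint $v$. A \emph{flex} is a motion which changes the distance between some two joints. A flex is \emph{periodic} if there are a subgroup $\Gamma'\subset\Gamma$ of finite index and homomorphisms $A_s\colon\Gamma'\to\R^d$ with
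$$\varphi_s(v+\gamma)=\varphi_s(v)+A_s\gamma\qquad\text{for all joints $v$ and all }\gamma\in\Gamma'.$$
The framework is \emph{rigid} if it has no flex. It is \emph{ultrarigid} if it has no periodic flex.

\begin{thm}\label{thm:halt}
Let $d\ge2$ and $1\le k\le d$. There is an algorithm which turns a deterministic counter machine into a rational $k$-periodic framework in $\R^d$. The framework has a periodic, real analytic flex if the machine halts, and is rigid otherwise.

Hence rigidity and ultrarigidity are both undecidable. Ultrarigidity is $\Pi^0_1$-complete, and no computable function of the framework bounds the least index of a subgroup $\Gamma'$ admitting a periodic flex.
\end{thm}

Note that the undecidability is not sensitive to the definition of a flex. One may ask for smoothness or for bounded displacements, and one may hold the lattice fixed or let it vary. For rigidity as defined above, much more is true.

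\begin{thm}\label{thm:sigma}
Let $2\le k\le d$. Rigidity of rational $k$-periodic frameworks in $\R^d$ is $\Pi^1_1$-complete. It is $\Pi^1_1$-hard even among ultrarigid frameworks.
\end{thm}

So rigidity is not equivalent to any condition obtained from decidable tests by quantifying over finite subframeworks, sublattices, rational tolerances or orders of approximation.

A finite framework which flexes also flexes analytically \cite{AR}. Owen and Power \cite{OP1} showed that infinite linkages, with no periodicity, can draw arbitrary continuous curves. Periodicity does not restore smoothness.

\begin{thm}\label{thm:c1}
Let $d\ge2$ and $1\le k\le d$. There is a rational $k$-periodic framework in $\R^d$ which has a flex, but has no flex in which all joints move along $C^1$ paths.
\end{thm}

These results follow from a universality theorem, for which we need one more definition. Let $r$ be $1$ or $2$. Let $Z\subset(\R^m)^{r+1}$ be a compact set which contains $0$ and is given by finitely many polynomial equations and weak inequalities with integer coefficients. The \emph{polynomial shift} of rank $r$ defined by $Z$ is
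$$X=\{\,x\colon\Z^r\to\R^m \mid (x(n),x(n+e_1),\dots,x(n+e_r))\in Z\text{ for all }n\,\}.$$
A \emph{path} in $X$ is a family $x_s\in X$, $0\le s\le 1$, with $x_0=0$ and each $x_s(n)$ continuous in $s$. A vector $n\in\Z^r$ is a \emph{period} of the path if translation by $n$ preserves every $x_s$. The path is \emph{periodic} if its periods have finite index. We regard $\Z^1$ as $\Z\times0\subset\R^2$.

\begin{thm}\label{thm:univ}
From $Z$ one can construct a rational planar framework, periodic for a lattice $L\Z^r$, together with joints $v_1,\dots,v_m$ and a lattice invariant set $\Sigma$ of joints, not contained in a line, so that:
\begin{enumerate}
\item Every realization agrees on $\Sigma$ with an isometry of the plane.
\item In a motion which fixes $\Sigma$ pointwise, each joint $v_\nu+Ln$ is displaced by $x_s(n)_\nu\, e_1$, where $x_s$ is a path in $X$. The motion is constant if and only if the path is.
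\item Every path in $X$ arises in this way, from a motion which commutes with translation by $Ln$ for each period $n$ of the path.
\end{enumerate}
\end{thm}

The method is that of King \cite{K}, who built on Kempe's linkages and on Kapovich and Millson \cite{KM}. King composes a few linkages for elementary operations, enlarges them until their domains are big enough, and so obtains a linkage which computes any given polynomial. Constraining the output then cuts out any compact set given by equations and weak inequalities. We put one such linkage in every cell and let neighboring cells share their inputs. At rest all inputs are zero. We arrange that the framework can leave this position only by writing out a run of a machine.

\section{Functional Linkages}

We identify the plane with $\C$. A \emph{linkage} $\ul$ will be a finite graph whose vertices are distinct points of $\Q(i)$, some of them declared \emph{fixed}. Its configuration space $\conf(\ul)$ consists of the maps $\varphi$ from the vertices to $\C$ which preserve edge lengths and do not move the fixed vertices. We again call these maps realizations, and we call the inclusion the \emph{initial} realization. The \emph{displacement} of a vertex $v$ is $\varphi(v)-v$.

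Let $D\subset\C^j$ be an open set containing $0$ and let $f\colon D\to\C$. Suppose $\ul$ has $j$ \emph{input} vertices and an \emph{output} vertex. We say $\ul$ is \emph{functional} for $f$ with \emph{domain} $D$ if there is a continuous map $\Phi\colon D\to\conf(\ul)$ so that:
\begin{enumerate}
\item $\Phi(0)$ is the initial realization.
\item In $\Phi(x)$ the inputs are displaced by $x$ and the output by $f(x)$.
\item $\Phi(D)$ is open in $\conf(\ul)$.
\end{enumerate}
We call $\Phi(D)$ the \emph{sheet}. The domain may always be replaced by a smaller open set containing $0$.

The next two results are versions of Theorems 2.1 and 1.1--1.2 of \cite{K}. We prove them in full because we need an effective construction and an initial realization with distinct rational vertices. Our task is easier than the one in \cite{K} in one respect, since we only have to control one sheet.

\begin{thm}\label{thm:fun}
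Given $F\in\Z[x_1,\dots,x_j]$ with $F(0)=0$ and a rational $\rho>0$, one can construct a functional linkage for $F$ whose domain contains the closed polydisc of radius $\rho$.
\end{thm}

\begin{prop}\label{prop:cell}
Let $Z\subset\R^j$ be a compact set containing $0$, given by integer polynomial equations and weak inequalities. One can construct a linkage $\ul$ with $j$ marked vertices which has the following properties. Every vertex is connected to a fixed vertex. There is a compact open set $S\subset\conf(\ul)$ on which the displacements of the marked vertices give a finite-to-one map onto $Z$. This map has a continuous section taking $0$ to the initial realization.
\end{prop}

\section{Joining Linkages}

Call a linkage \emph{stepwise} if the vertices which are neither fixed nor inputs can be ordered so that each is joined to exactly two \emph{parents}, and there are no other edges. Here a parent is a fixed vertex, an input, or an earlier vertex. Call a realization \emph{regular} if no vertex is collinear with its two parents.

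\begin{lem}\label{lem:step}
Let $\ul$ be stepwise. Suppose $\Phi\colon D\to\conf(\ul)$ is continuous and each $\Phi(x)$ is regular, with input displacements $x$. Then $\Phi(D)$ is open. If the initial realization is regular, such a $\Phi$ exists near $0$ with $\Phi(0)$ initial.
\end{lem}

\begin{proof}
In a regular realization each vertex is one of the two points where two circles about its parents cross transversally. These points persist and stay apart when the parents move slightly. By induction along the order, a realization near a regular one is therefore uniquely and continuously determined by its inputs, and all nearby inputs occur. Both claims follow.
\end{proof}

\subsection{Wires}

Let $b\ne b'$ be points of $\Q(i)$, let $c=b'-b$, and let $M>0$ be rational. Put
$$o=b+2Mic,\qquad o'=o+c,\qquad p=b+M(1+i)c,\qquad p'=p+c.$$
The \emph{wire} from $b$ to $b'$ has input $b$, output $b'$ and fixed vertices $o,o'$. The parents of $p$ are $o,b$, those of $p'$ are $o',p$, and those of $b'$ are $p',b$. This is Kempe's translator, made of two parallelograms.

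\begin{lem}\label{lem:wire}
There is an absolute constant $\rho_0>0$ so that the wire is functional for the identity on the disc of radius $\rho_0M|c|$.
\end{lem}

\begin{proof}
The triangle $opb$ is right isosceles, with hypotenuse $2M|c|$, and its legs make angles $\pm\pi/4$ with $c$. So for a suitable $\rho_0$, as $b$ moves in the given disc, $p$ can follow continuously while each leg turns by less than $\pi/8$. Keep $p'=p+c$ and $b'=b+c$. These realizations are regular, so Lemma \ref{lem:step} applies.
\end{proof}

Each of $o,o',p,p'$ is a nonconstant affine function of $M$. So are their differences, except for $o'-o=p'-p=c$. Thus a large $M$ outside a discrete set gives a wire with as large a domain as we like, whose four new vertices are distinct and avoid any given closed discrete set. If $\Gamma$ is a lattice and $c\notin\Gamma$, we can also make the new vertices distinct modulo $\Gamma$.

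\subsection{Composition and rescaling}

Suppose $f(x)$ is computed in finitely many steps. Each step applies a function which has a functional linkage, and its arguments are coordinates of $x$, the constant $0$, or results of earlier steps.

\begin{lem}\label{lem:comp}
Let $D$ be an open set containing $0$ on which all these arguments are bounded and lie in the domains of the respective linkages. Then there is a functional linkage for $f$ with domain $D$. It can be constructed from the given linkages and a bound on the arguments.
\end{lem}

\begin{proof}
Take disjoint translates of the linkages, one for each step. Add a new vertex for each coordinate of $x$ and a new fixed vertex for the constant $0$. Run a wire with a large enough domain to each input of each step, from the vertex which carries the corresponding argument.

Consider the realizations with $x\in D$ in which every linkage and every wire lies in its sheet. They form an open set. Going through the steps in order, we see that there is exactly one of them for each $x\in D$. It depends continuously on $x$, and its last output is displaced by $f(x)$.
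\end{proof}

Finally, if $\ul$ is functional for $f$ on $D$ and $R$ is a positive integer, then the enlarged linkage $R\ul$ is functional for $x\mapsto Rf(x/R)$ on $RD$.

\section{Linkages for Arithmetic}

In the first three subsections, domains are just small neighborhoods of $0$.

\subsection{Linear forms}

We use Sylvester's skew pantograph. Let $\zeta\in\Q(i)$ be nonreal. Take inputs $a=0$ and $b=1$, a vertex $p$ with parents $a,b$, and vertices
\begin{equation}\label{eqn:pant}
a'=a+\zeta(p-a),\qquad b'=p+\zeta(b-p),\qquad c=a'+b'-p.
\end{equation}
The parents of $a'$ are $a,p$, those of $b'$ are $p,b$, and those of $c$ are $a',b'$. For $p\in\Q(i)$ outside finitely many lines and circles, the six vertices are distinct and the initial realization is regular.

When $a$, $b$ and $p$ move with $|p-a|$ and $|p-b|$ constant, the formulas (\ref{eqn:pant}) preserve all edge lengths. They also give $c=(1-\zeta)a+\zeta b$. By Lemma \ref{lem:step}, the linkage with output $c$ is functional for $(1-\zeta)x+\zeta y$.

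Setting $x=0$ gives multiplication by any nonreal element of $\Q(i)$. Doing this twice gives multiplication by any nonzero rational. Also
$$x+y=(1-i)\frac{x}{1-i}+i\,\frac{y}{i}.$$
So by Lemma \ref{lem:comp}, every linear form over $\Q(i)$ has a functional linkage near $0$.

\subsection{Products}

Next we use Peaucellier's inversor. It has a fixed vertex $o=-1$, an input $a=0$, vertices $p_\pm=1\pm i$ with parents $o,a$, and an output $c=2$ with parents $p_+,p_-$. The initial realization is regular. In nearby realizations $ap_+cp_-$ is a rhombus, $a$ and $c$ lie on a ray from $o$, and
$$|a-o|\,|c-o|=|p_+-o|^2-|p_+-a|^2=3.$$
So the linkage is functional for $3h$, where
$$h(x)=\frac1{1+\bar x}-1.$$
As in Section 4.1 of \cite{K}, we get products from the identities
$$x^2=-h\Bigl(\frac{h(x)+h(-x)}2\Bigr),\qquad xy=\frac{(x+y)^2-(x-y)^2}4.$$
Thus $xy$ has a functional linkage near $0$.

\subsection{Keeping a displacement real}\label{sec:real}

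For small $x$ we have $h(ix)+1=1/(1-i\bar x)$, and $1-i\bar x$ has real part $1-\operatorname{Im}x$. Hence
$$|h(ix)+\tfrac12|=\tfrac12\quad\text{if and only if}\quad x\in\R.$$
Take a functional linkage for $h(ix)$. Wire its output to a new vertex $c$, and join $c$ by an edge to a new fixed vertex at $c-\frac12$. Call the result a \emph{slider}. By its sheet we mean the open set of realizations in which both the linkage and the wire lie in their sheets. The displacement of the input maps this sheet homeomorphically onto a real neighborhood of $0$. Enlarging the slider makes this neighborhood contain any given interval.

\subsection{Polynomials and their zero sets}

\begin{proof}[Proof of Theorem \ref{thm:fun}]
Choose once and for all functional linkages for $x-y$ and $xy$, and a polydisc of rational radius inside both domains. Enlarged by $R$, they compute $x-y$ and $xy/R$ on a polydisc $R$ times as large. So subtraction is available on any given polydisc. Hence so are addition and, by repeated addition, multiplication by an integer. Multiplying $xy/R$ by $R$, we get products on any given polydisc.

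Now compute $F$ by these operations, choosing the size of each linkage after bounding its arguments, and apply Lemma \ref{lem:comp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
For each inequality $Q\ge0$ introduce a real variable $\sigma$. Replace the inequality by $Q=\sigma^2$ if $Q(0)=0$, and by $Q=Q(0)(1+\sigma)^2$ if $Q(0)>0$. These variables play the role of the cables in \cite{K}. We obtain a compact real algebraic set $Z'$ containing $0$. The projection $Z'\to Z$ is finite-to-one, and nonnegative square roots give a continuous section taking $0$ to $0$.

Let $F$ be the sum of the squares of the defining polynomials of $Z'$. Find a bound $\rho$ for the coordinates on $Z'$ by Tarski's decision procedure. Take a functional linkage for $F$ from Theorem \ref{thm:fun}. Wire each of its inputs to a slider, and wire its output to a new fixed vertex. Make the sliders and wires large enough for displacements of size $\rho$.

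Let $S$ be the open set of realizations in which all these parts lie in their sheets. In such a realization the input displacements are real and $F$ vanishes on them, so they give a point of $Z'$. Conversely each point of $Z'$ comes from exactly one element of $S$, which depends on it continuously. So $S$ is homeomorphic to $Z'$, and in particular compact. Mark the inputs which correspond to the original variables. Every vertex is connected to a wire, and so to a fixed vertex.
\end{proof}

\section{Simulating Counter Machines}\label{sec:mach}

A \emph{counter machine} has finitely many states, two counters $c_1,c_2$ holding nonnegative integers, and instructions $\alpha=1,\dots,N$. We may assume $N\ge2$. Each instruction leads from a source state to a target state and does one of the following:
\begin{itemize}
\item nothing;
\item adds $1$ to $c_\nu$;
\item subtracts $1$ from $c_\nu$, which is allowed only if $c_\nu>0$;
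\item tests $c_\nu$, which is allowed only if $c_\nu=0$ and changes nothing;
\item \emph{resets} both counters to $0$.
\end{itemize}
A \emph{run} is a legal sequence of instructions and counter values indexed by all of $\Z$.

We use two known facts about machines without resets, started in a state $q_0$ with both counters zero.
\begin{enumerate}
\item[(a)] For deterministic machines, it is $\Sigma^0_1$-complete to decide whether a halting state, from which no instruction leads, is reached \cite{M}.
\item[(b)] For nondeterministic machines with a given set of \emph{accepting} instructions, it is $\Sigma^1_1$-hard to decide whether some infinite computation uses accepting instructions infinitely often \cite{HPS}, \cite{AH}.
\end{enumerate}

Storing a counter $c$ as the real number $2^{-c}$ is a standard device, see for example \cite{KCG}. We multiply all the data by an amplitude $t$, so that all runs collapse to one point at $t=0$.

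Give each site $n\in\Z$ real coordinates $t,a,y_1,y_2$. A prime denotes the value at the site $n+1$. Put
$$\chi_\alpha(a,t)=\prod_{\beta\ne\alpha}(a-\beta t).$$
By ``$P=0$ at instruction $\alpha$'' we mean the equation $\chi_\alpha(a,t)P=0$. The \emph{machine conditions} are:
\begin{enumerate}
\item $0\le t\le1$, \ $t'=t$, \ $\prod_\alpha(a-\alpha t)=0$, \ and $0\le y_\nu\le t$.
\item $\chi_\alpha(a,t)\chi_\beta(a',t')=0$ whenever the target of $\alpha$ is not the source of $\beta$.
\item At instruction $\alpha$, we have $2y_\nu'=y_\nu$ if $\alpha$ adds to $c_\nu$; $y_\nu'=2y_\nu$ if it subtracts from $c_\nu$; $y'_\nu=y_\nu=t$ if it tests $c_\nu$; $y_\nu'=t$ if it is a reset; and $y_\nu'=y_\nu$ otherwise.
\end{enumerate}
When we define a shift, conditions involving a single site are imposed at each of $n,n+e_1,\dots,n+e_r$. This will make the set $Z$ compact.

\begin{lem}\label{lem:run}
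For any run and any $t\in[0,1]$, the values $a=\alpha t$, $y_\nu=2^{-c_\nu}t$ satisfy the machine conditions. A solution with $t=0$ is identically zero. A solution with $t>0$ has an instruction $a/t$ at each site. If these include resets at arbitrarily negative sites, they are the instructions of a run.
\end{lem}

\begin{proof}
If $t=0$ then $a=y_\nu=0$ by 1, and every $\chi_\alpha$ vanishes. If $t>0$ then $a/t\in\{1,\dots,N\}$, and $\chi_\alpha\ne0$ exactly when $a/t=\alpha$. The first three claims follow.

For the last claim, condition 2 matches up the states. After a reset we have $y_\nu=t$. From then on, by induction, $y_\nu=2^{-c_\nu}t$ where $c_\nu$ is the correct counter value. A test is legal because $y_\nu=t$ means $c_\nu=0$. A subtraction is legal because $2y_\nu=y_\nu'\le t$ means $c_\nu\ge1$. Every site comes after some reset, so we have a run.
\end{proof}

The hypothesis on resets cannot be dropped, since the machine conditions allow $y_\nu/t$ to be $0$ or to be a number not of the form $2^{-c}$. The next two subsections force it in two different ways.

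\subsection{A shift for halting}

\begin{prop}\label{prop:halt}
From a deterministic machine one can construct a polynomial shift $X$ of rank $1$ which has a nonconstant periodic path if the machine halts, and is $\{0\}$ otherwise.
\end{prop}

\begin{proof}
Add a single reset, leading from the halting state to $q_0$. To the machine conditions add a coordinate $\ell$ with
$$t^2\le\ell\le t,\qquad\qquad 2\ell'=\ell\ \text{ at every instruction except the reset.}$$

Suppose the machine halts after $T$ steps. Then it has a run of period $T+1$. At each site put $\ell=2^{-j}t$, where $j\le T$ is the number of instructions executed since the last reset. All conditions hold provided $t\le2^{-T}$. Taking $t=2^{-T}s$ gives a nonconstant periodic path.

Conversely, a nonzero point of $X$ has $t>0$. If it has $j$ consecutive instructions other than the reset, then $t^2\le2^{-j}t$. So the resets occur with bounded gaps in both directions, and by Lemma \ref{lem:run} we have a run. Between two consecutive resets lies a halting computation.
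\end{proof}

\subsection{A shift for recurrence}

Suppose now that a machine has resets and a set of accepting instructions. Call a run \emph{admissible} if it has resets at arbitrarily negative sites and accepting instructions at arbitrarily positive sites. The gaps between them need not be bounded, so the last trick is not available. Instead we use the continuity of a path.

Let $H(z)=z(3-4z)^2$, so that
\begin{equation}\label{eqn:cheb}
H(\sin^2\theta)=\sin^2 3\theta.
\end{equation}

\begin{prop}\label{prop:rec}
From the machine one can construct a polynomial shift $X$ of rank $2$ which has a nonconstant path if and only if the machine has an admissible run. It has no nonconstant periodic path.
\end{prop}

\begin{proof}
Impose the machine conditions along each row of $\Z^2$. Add coordinates $z,w\in[0,1]$, and for $u=z$ and $u=w$ require
\begin{equation}\label{eqn:gate}
(3t-1)u\ge0,\qquad(2-3t)(1-u)\ge0.
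\end{equation}
Thus $z=w=0$ when $t<1/3$, and $z=w=1$ when $t>2/3$. Along each row require
\begin{equation}\label{eqn:chain}
\begin{aligned}
z&=H(z')&&\text{at every instruction which is not accepting,}\\
w'&=H(w)&&\text{at every instruction which is not a reset.}
\end{aligned}
\end{equation}
Finally, let $t_j$ be the amplitude of row $j$ and require
\begin{equation}\label{eqn:amp}
t_{j+1}=\min(1,2t_j).
\end{equation}
For amplitudes in $[0,1]$, this is expressed by $(t_{j+1}-1)(t_{j+1}-2t_j)=0$ and $t_{j+1}\le2t_j$.

Suppose there is an admissible run. Choose a continuous function $\theta(t)$ which is $0$ on $[0,1/3]$ and $\pi/2$ on $[2/3,1]$. For a site $n$, let $f(n)\ge0$ be least so that instruction $n+f(n)$ is accepting. Let $g(n)\ge0$ be least so that instruction $n-1-g(n)$ is a reset. Encode the run with amplitude $t$ as in Lemma \ref{lem:run}, and put
$$z(n)=\sin^2\bigl(3^{f(n)}\theta(t)\bigr),\qquad w(n)=\sin^2\bigl(3^{g(n)}\theta(t)\bigr).$$
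Then (\ref{eqn:gate}) holds because powers of $3$ are odd, and (\ref{eqn:chain}) holds by (\ref{eqn:cheb}). Each coordinate is continuous in $t$ and vanishes at $t=0$. Use this in row $j$ with $t=\min(1,2^js)$. The result is a nonconstant path in $X$.

Conversely, suppose there is a nonconstant path. A row of amplitude $0$ is identically zero, so at some time $s_1$ some row has positive amplitude. By (\ref{eqn:amp}), some higher row has amplitude $1$ at time $s_1$. We look only at that row. Let $s_0<s_1$ be the last earlier time at which its amplitude is $1/4$. On $[s_0,s_1]$ the amplitude is positive. So each instruction $a/t$ is a continuous integer valued function there, and hence constant.

Suppose no site $\ge n$ has an accepting instruction. Then by (\ref{eqn:chain}), throughout $[s_0,s_1]$ we have
$$z(n)=H^j\bigl(z(n+j)\bigr)\qquad\text{for all }j\ge0,$$
where $H^j$ is the $j$-th iterate. By (\ref{eqn:gate}), $z(n+j)$ goes from $0$ to $1$ during this interval. So it takes the values $\sin^2(l\pi/(2\cdot3^j))$, $l=0,1,\dots,3^j$, at an increasing sequence of times. By (\ref{eqn:cheb}), $z(n)$ is alternately $0$ and $1$ at those times. Since $j$ is arbitrary, this contradicts the uniform continuity of $z(n)$ on $[s_0,s_1]$.

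Likewise, if no site $<n$ has a reset, then $w(n)=H^j(w(n-j))$ for all $j$, and we get the same contradiction. By Lemma \ref{lem:run}, the row carries an admissible run.

A periodic path has a period $(0,l)$ with $l>0$. Then $t_j=\min(1,2^lt_j)$, so $t_j\in\{0,1\}$ at all times. By continuity every $t_j$ stays $0$, and the path is constant.
\end{proof}

\section{Proofs of the Theorems}

We begin with the universality theorem.

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Apply Proposition \ref{prop:cell} to $Z$. Call the marked vertices $v_{j\nu}$, where $0\le j\le r$ and $1\le\nu\le m$, and put $v_\nu=v_{0\nu}$. Let $\rho$ bound the coordinates on $Z$. Translate $\ul$ and choose an integer $L$ so that $\ul$ lies in the open square $(0,L)^2$. Let $\Gamma=L\Z^r$.

Let $\Sigma$ be $L\Z^2$ if $r=2$, and $L(\Z\times\{0,1,2\})$ if $r=1$. Join two points of $\Sigma$ by a bar whenever each of their coordinates differs by at most $2L$. Every $3\times3$ block of $\Sigma$ is then a complete graph, so a realization moves it by an isometry. Neighboring blocks share three noncollinear points, so they are moved by the same isometry. This proves part 1.

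Now take $\ul$, and for $j\ge1$ run a wire from $v_{0\nu}+Le_j$ to $v_{j\nu}$, with domain containing the closed disc of radius $\rho$. The two ends of such a wire are distinct modulo $\Gamma$. So by the discussion after Lemma \ref{lem:wire}, we can put all new vertices in new and distinct $\Gamma$-orbits. Join each fixed vertex of $\ul$ and of the wires to the three points $0,Le_1,Le_2$ of $\Sigma$. Our framework consists of $\Sigma$ and all $\Gamma$-translates of this configuration. It is connected and rational, and its joints are distinct.

Consider a motion which fixes $\Sigma$. A point is determined by its distances to three noncollinear points, so the fixed vertices do not move. Each copy $\ul+Ln$ starts in the open and closed set $S$, so it stays there. Thus the displacements of its marked vertices form a point of $Z$.

In particular, the input of each connecting wire is always displaced by at most $\rho$. The set of times at which this wire lies in its sheet is open. It is also closed, since it is the set of times at which the wire lies in the image under $\Phi$ of the closed disc of radius $\rho$. So the wire never leaves its sheet, and its two ends have equal displacements.

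Therefore the marked vertices of $\ul+Ln$ are displaced by
\begin{equation}\label{eqn:window}
(x_s(n),x_s(n+e_1),\dots,x_s(n+e_r)),
\end{equation}
where $x_s(n)_\nu$ is the displacement of $v_\nu+Ln$. So $x_s$ is a path in $X$. If it is constant, each copy of $\ul$ stays in a finite fiber of $S\to Z$ and so does not move. Then the wires do not move either. This proves part 2.

Given a path in $X$, place $\ul+Ln$ by applying the section of Proposition \ref{prop:cell} to (\ref{eqn:window}), and place each wire in its sheet. This gives the motion required in part 3.
\end{proof}

Next we pass to higher dimensions.

\begin{prop}\label{prop:dim}
Let $d\ge2$ and $1\le k\le d$, and let $X$ be a polynomial shift of rank at most $\min(k,2)$. One can construct a rational $k$-periodic framework in $\R^d$ so that:
\begin{enumerate}
\item It has a flex if and only if $X$ has a nonconstant path.
\item It has a periodic flex if and only if $X$ has a nonconstant periodic path.
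\item If it has a $C^1$ flex, then $X$ has a nonconstant path with $C^1$ coordinates.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r=\min(k,2)$. If $X$ has rank $1$ and $r=2$, add the equations $x(n+e_2)=x(n)$. So we may assume $X$ has rank $r$. Let $\uf$ be the planar framework of Theorem \ref{thm:univ}.

Let $I\subset\R^{d-2}$ be a product of $k-r$ copies of $\Z$ and $d-2-(k-r)$ copies of $\{0,1,2\}$. Take as joints the pairs $(v,l)$ with $v$ a joint of $\uf$ and $l\in I$. Join distinct pairs $(v,l)$ and $(v',l')$ if $v$ and $v'$ are equal or adjacent and $|l-l'|_\infty\le2$. This framework is rational and $k$-periodic. Every realization $\psi$ of $\uf$ gives a realization $\psi\times\mathrm{id}$ of it.

Let $\varphi$ be any realization. If $vv'$ is a bar of $\uf$ and $Q\subset I$ is a translate of $\{0,1,2\}^{d-2}$, then $\{v,v'\}\times Q$ is a complete graph. So $\varphi$ agrees on it with an isometric embedding of its affine hull. For neighboring blocks $Q$, the overlap has the same affine hull, so this embedding does not depend on $Q$. Hence
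$$\varphi(v,l)=\varphi(v,0)+B_vl,$$
where $B_v$ is a linear isometric embedding, $B_v=B_{v'}$, and $\varphi(v,0)-\varphi(v',0)$ is orthogonal to the image of $B_v$. Since $\uf$ is connected, $\varphi$ is congruent to some $\psi\times\mathrm{id}$.

So in any motion, $\Sigma\times I$ is moved by isometries $g_s$ of $\R^d$. The set $\Sigma\times I$ affinely spans $\R^d$, so $g_s$ is unique and is as smooth in $s$ as the motion. Composing with $g_s^{-1}$ preserves periodicity, and gives a motion $\psi_s\times\mathrm{id}$ with $\psi_s$ fixing $\Sigma$. Such a motion is a flex exactly when it is nonconstant. If it is periodic, then $A_s$ is the inclusion, because $\Sigma\times I$ does not move. The three claims now follow from Theorem \ref{thm:univ}.
\end{proof}

\begin{lem}\label{lem:fixed}
Given a rational periodic framework and a subgroup $\Gamma'$ of finite index, one can decide whether there is a flex which is periodic for $\Gamma'$. If there is one, there is a real analytic one.
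\end{lem}

\begin{proof}
A realization which is periodic for $\Gamma'$ is described by the positions of finitely many joints and a homomorphism $A$. These data form a real algebraic set defined over $\Q$. The realizations not congruent to the initial one form a semialgebraic subset $Y$.

Suppose there is a flex periodic for $\Gamma'$. Take the last time up to which it stays congruent to the initial realization, and undo the congruence at that time. We see that the initial realization lies in the closure of $Y$. Conversely, if it lies in the closure of $Y$, the Nash curve selection lemma \cite{BCR} gives an analytic flex. The closure condition can be decided by Tarski's procedure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:halt}]
The first statement follows from Propositions \ref{prop:halt} and \ref{prop:dim} and Lemma \ref{lem:fixed}. By fact (a) of Section \ref{sec:mach}, rigidity and ultrarigidity are both $\Pi^0_1$-hard. By Lemma \ref{lem:fixed} we can test the subgroups $\Gamma'$ one after another, so ultrarigidity is in $\Pi^0_1$. There are only finitely many subgroups of each index. So a computable bound on the least index would make ultrarigidity decidable.
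\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
A motion is determined by the points $\varphi_s(v)$ with $s$ rational, and these can be coded by a set of integers. It is an arithmetical condition on the code that they start at the initial position, preserve bar lengths, are uniformly continuous in $s$ for each $v$, and change some distance. So having a flex is in $\Sigma^1_1$, and rigidity is in $\Pi^1_1$.

For hardness, take a machine as in fact (b) of Section \ref{sec:mach}. Add a new state $q_*$ and two nonaccepting resets, one from $q_*$ to itself and one from $q_*$ to $q_0$. An admissible run of the new machine stays at $q_*$ up to some site and then passes to $q_0$ with both counters zero. After that it is a computation of the old machine with infinitely many accepting instructions. Conversely every such computation gives an admissible run. Propositions \ref{prop:rec} and \ref{prop:dim} therefore give an ultrarigid framework which has a flex exactly when such a computation exists.
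\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c1}]
Let $X$ be the shift of rank $1$ given by $0\le x\le1$ and $(2x-1)^2=(1-x')^2$. These conditions say that $x'=\tau(x)$, where $\tau(x)=1-|2x-1|$ is the tent map. A nonconstant path is given by $x_s(n)=\tau^n(s)$ for $n\ge0$ and $x_s(n)=2^ns$ for $n<0$.

Suppose there were a nonconstant path with $C^1$ coordinates. Then some $x_s(n)$ has nonzero derivative on an open interval of times. At some time in this interval it equals a dyadic rational $l/2^j\in(0,1)$. The iterate $\tau^j$ has a corner at $l/2^j$, so $x_s(n+j)=\tau^j(x_s(n))$ is not differentiable at that time. This is a contradiction. Now apply Proposition \ref{prop:dim}.
\end{proof}

\begin{rem}
Our frameworks have crossing bars and very special lengths, so the theorems say nothing about generic periodic frameworks. Also, the proof of Theorem \ref{thm:sigma} uses the second direction of periodicity, in (\ref{eqn:amp}), to amplify a small motion. For $k=1$ rigidity is undecidable by Theorem \ref{thm:halt}, but we have not determined its exact degree.
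\end{rem}

\begin{thebibliography}{KCG}

\bibitem[A+]{A+} Z. Abel, E. D. Demaine, M. L. Demaine, S. Eisenstat, J. Lynch and T. B. Schardl, \emph{Who needs crossings?: Noncrossing linkages are universal, and deciding (global) rigidity is hard}, arXiv:2510.17737.

\bibitem[AH]{AH} R. Alur and T. A. Henzinger, \emph{A really temporal logic}, J. ACM \textbf{41} (1994), 181--204.

\bibitem[AR]{AR} L. Asimow and B. Roth, \emph{The rigidity of graphs}, Trans. Amer. Math. Soc. \textbf{245} (1978), 279--289.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[BS]{BS} C. S. Borcea and I. Streinu, \emph{Periodic frameworks and flexibility}, Proc. R. Soc. A \textbf{466} (2010), 2633--2649.

\bibitem[CSS]{CSS} R. Connelly, J. D. Shen and A. D. Smith, \emph{Ball packings with periodic constraints}, Discrete Comput. Geom. \textbf{52} (2014), 754--779.

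\bibitem[HPS]{HPS} D. Harel, A. Pnueli and J. Stavi, \emph{Propositional dynamic logic of nonregular programs}, J. Comput. System Sci. \textbf{26} (1983), 222--243.

\bibitem[KM]{KM} M. Kapovich and J. J. Millson, \emph{Universality theorems for configuration spaces of planar linkages}, Topology \textbf{41} (2002), 1051--1107.

\bibitem[K]{K} H. C. King, \emph{Configuration spaces of linkages in $\R^n$}, arXiv:math/9811138.

\bibitem[KCG]{KCG} P. Koiran, M. Cosnard and M. Garzon, \emph{Computability with low-dimensional dynamical systems}, Theoret. Comput. Sci. \textbf{132} (1994), 113--128.

\bibitem[MT]{MT} J. Malestein and L. Theran, \emph{Ultrarigid periodic frameworks}, arXiv:1404.2319.

\bibitem[M]{M} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem[OP1]{OP1} J. C. Owen and S. C. Power, \emph{Continuous curves from infinite Kempe linkages}, Bull. Lond. Math. Soc. \textbf{41} (2009), 1105--1111.

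\bibitem[OP2]{OP2} J. C. Owen and S. C. Power, \emph{Infinite bar-joint frameworks, crystals and operator theory}, New York J. Math. \textbf{17} (2011), 445--490.

\end{thebibliography}

\end{document}
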